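# A direct proof of the classification of real spherical pairs in the semisimple case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the strictly indecomposable reductive real spherical pairs $(\mathfrak g,\mathfrak h)$ with $\mathfrak g$ not simple. The proof does not use the classification for simple $\mathfrak g$, for symmetric pairs, or for complex pairs. Its main tool is that a rational function invariant under a group with an open orbit is constant. The result corrects the list of Knop, Krötz, Pecher and Schlichtkrull.

## 1. The result

Let $\mathfrak g$ be real semisimple without compact ideals, and let $\mathfrak h$ be an algebraic subalgebra, reductive in $\mathfrak g$. The pair is (real) *spherical* if $\mathfrak g=\mathfrak h+\mathfrak p$ for some minimal parabolic subalgebra $\mathfrak p$. A *bridge* is a noncompact simple ideal of $\mathfrak h$ that *meets*, that is, projects nontrivially to, at least two simple factors of $\mathfrak g$. The pair is *strictly indecomposable* if the bridges connect all the factors.

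**Previous work.** Complex spherical pairs were classified by Krämer [Kr] for simple $\mathfrak g$, and by Brion [Br] and Mikityuk [Mi] in general. Kobayashi and Matsuki [KM] treated the real pairs $(\mathfrak g\oplus\mathfrak h,\operatorname{diag}\mathfrak h)$ with $\mathfrak h$ symmetric. Knop, Krötz, Pecher and Schlichtkrull treated simple $\mathfrak g$ in [I] and semisimple $\mathfrak g$ in [II].

The proof in [II] is the only one I know. It tabulates a "structural algebra" for every pair in [I], including Berger's symmetric pairs. It then inspects these tables using [Br], [Mi] and Onishchik's list of factorizations. The recent extension of [Br], [Mi] to positive characteristic [KR] also starts from the earlier lists.

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $\mathbb D\in\{\mathbb R,\mathbb C,\mathbb H\}$. To *inflate* a factor $\mathfrak{sp}(1,\mathbb K)\cong\mathfrak{sl}(2,\mathbb K)$ of $\mathfrak g$, enlarge it to $\mathfrak{sp}(n+1,\mathbb K)$, $n\ge1$, and add its centralizer $\mathfrak{sp}(n,\mathbb K)$ to $\mathfrak h$.

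**Theorem.** *A strictly indecomposable pair with $\mathfrak g$ not simple is spherical if and only if, up to isomorphism, it arises by inflating some (possibly no) factors of one of the following pairs.*

- **(A)** $(\mathfrak g_1\oplus\mathfrak s,\ \mathfrak c\oplus\operatorname{diag}\mathfrak s)$, *with $\mathfrak s$ noncompact simple and $\mathfrak s\oplus\mathfrak c\subset\mathfrak g_1$ as in the table.*
- **(B)** $(\mathfrak{so}(1,n)^3,\ \operatorname{diag}\mathfrak{so}(1,n))$, $n\ge2$.
- **(C)** $(\mathfrak{sp}(2,\mathbb K)\oplus\mathfrak{sp}(1,\mathbb K)^2,\ \operatorname{diag}\mathfrak{sp}(1,\mathbb K)^2)$.

*In particular $\mathfrak g$ has at most three factors.*

| | $\mathfrak g_1$ | $\mathfrak s$ | $\mathfrak c$ | $\mathfrak t$ |
|---|---|---|---|---|
| 0 | $\mathfrak s$ | any | $0$ | $\mathfrak m_{\mathfrak s}+\mathfrak a_{\mathfrak s}$ |
| 1 | $\mathfrak{so}(n+1,\mathbb C)$ | $\mathfrak{so}(n,\mathbb C)$ | $0$ | $0$ |
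| 2 | $\mathfrak{so}(p+1,q)$ | $\mathfrak{so}(p,q)$ | $0$ | $\mathfrak{so}(j)$ |
| 3 | $\mathfrak{su}(p+1,q)$ | $\mathfrak{su}(p,q)$ | $\mathfrak f\subset\mathfrak u(1)$ | $\mathfrak{su}(j)+\mathfrak f$ |
| 4 | $\mathfrak{sp}(p+1,q)$ | $\mathfrak{sp}(p,q)$ | $\mathfrak f\subset\mathfrak{sp}(1)$ | $\mathfrak{sp}(j)+\mathfrak f$ |
| 5 | $\mathfrak{so}^*(2n+2)$ | $\mathfrak{so}^*(2n)$ | $\mathfrak f\subset\mathfrak u(1)$ | $\mathfrak f$ |
| 6 | $\mathfrak{sl}(n+1,\mathbb D)$ | $\mathfrak{sl}(n,\mathbb D)$ | $\mathbb K+\mathfrak f$, $\mathfrak f\subset\mathfrak{sl}(1,\mathbb D)$ | $\mathfrak f$ |
| 7 | $\mathfrak{su}(1,p+k;\mathbb D)$, $k\ge2$ | $\mathfrak{su}(1,p;\mathbb D)$ | $\mathfrak e\subset\mathfrak u(k;\mathbb D)$ | $\mathfrak m_{\mathfrak s}+\mathfrak e_*$ |
| 8 | $\mathfrak{so}(2,2n)$, $n\ge3$ | $\mathfrak{su}(1,n)$ | $\mathfrak f\subset\mathfrak u(1)$ | $\mathfrak{su}(n-2)+\mathfrak f$ |
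| 9 | $\mathfrak{sp}(n+2,\mathbb K)$, $n\ge1$ | $\mathfrak{sp}(2,\mathbb K)$ | $\mathfrak{sp}(n,\mathbb K)$ | $\mathfrak{sp}(n-2,\mathbb K)$ |
| 10 | $\mathfrak{sl}(n+2,\mathbb D)$, $n\ge2$ | $\mathfrak{sl}(2,\mathbb D)$ | $\mathfrak{sl}(n,\mathbb D)+\mathfrak f$, $\mathfrak f\subset\mathbb K$ | $\mathfrak{sl}(n-2,\mathbb D)+\mathfrak{sl}(1,\mathbb D)+\mathfrak f$ |
| 11 | $\mathfrak{su}(p+1,q+1)$, $pq\ge1$ | $\mathfrak{su}(1,1)$ | $\mathfrak{su}(p,q)+\mathfrak f$, $\mathfrak f\subset\mathfrak u(1)$ | $\mathfrak{su}(p-1,q-1)+\mathfrak f$ |
| 12 | $\mathfrak{sp}(p+1,q+1)$, $pq\ge1$ | $\mathfrak{sp}(1,1)$ | $\mathfrak{sp}(p,q)$ | $\mathfrak{sp}(p-1,q-1)+\mathfrak{sp}(1)$ |
| 13 | $\mathfrak{so}^*(2n+4)$, $n\ge3$ | $\mathfrak{sl}(2,\mathbb R)$ | $\mathfrak{so}^*(2n)+\mathfrak{su}(2)$ | $\mathfrak{so}^*(2n-4)+\mathfrak{so}(2)$ |
| 14 | $\mathfrak{so}(2,n+2)$, $n\ge3$ | $\mathfrak{sl}(2,\mathbb R)$ | $\mathfrak{sl}(2,\mathbb R)+\mathfrak e$, $\mathfrak e\subset\mathfrak{so}(n)$ | $\mathfrak e_*$ |
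| 15 | $E_{6(-14)}$ | $\mathfrak{sl}(2,\mathbb R)$ | $\mathfrak{su}(1,5)$ | $\mathfrak{so}(4)+\mathfrak u(1)$ |
| 16 | $E_{7(-25)}$ | $\mathfrak{sl}(2,\mathbb R)$ | $\mathfrak{so}(2,10)$ | $\mathfrak{so}(6)+\mathfrak{sl}(2,\mathbb R)$ |
| 17 | $E_{6(-26)}$ | $\mathfrak{so}(1,9)$ | $\mathbb R$ | $G_2$ |
| 18 | $F_{4(-20)}$ | $\mathfrak{so}(1,8)$ | $0$ | $G_2$ |

The conventions are as follows.

- The embeddings in rows 1–9 are standard. In rows 10–18, $\mathfrak s$ is the *highest-root subalgebra*, generated by the root spaces of $\pm\beta$, where $\beta$ is the highest restricted root.
- We put $j=\min(|p-q|,|p+1-q|)$. In rows 6 and 10, $\mathbb K$ is the centre of $\mathbb D$. Algebras with negative index are zero.
- If $j=0$ in row 3, $n=2$ in row 10, or $p=q=1$ in row 11, then $\mathfrak f$ must be the largest possible and is omitted from $\mathfrak t$.
- The group of $\mathfrak e$ is transitive on unit vectors in row 7, and on orthonormal 2-frames in row 14. Its isotropy algebra is $\mathfrak e_*$.

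We also show that $\mathfrak h\cap\mathfrak p$ is isomorphic to a minimal parabolic subalgebra of $\mathfrak t$, the structural algebra of [II]. One has $\mathfrak t=\mathfrak{so}(n-2)$ in (B) and $\mathfrak t=0$ in (C). Each inflation adds $\mathfrak{sp}(n-1,\mathbb K)$.

**What is new.** The proof treats any number of factors, and $\mathfrak h$ with or without centre, in one argument. It uses neither [I], [II], the lists mentioned above, nor the local structure theorem. It therefore also reproves the Brion–Mikityuk list without Krämer's.

The Theorem has the hypotheses of the main classification in [II], but the list there needs correction. It omits two families and contains some nonspherical pairs (§6).

## 2. Tools

Capital letters denote connected groups, and $\mathcal F(\mathfrak g)$ is the manifold of minimal parabolic subalgebras. Sphericity means that $H$ has an open orbit on $\mathcal F(\mathfrak g)$. We use standard structure theory, including the table of restricted roots and multiplicities [He, Ch. X], and two cited results.

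**(F)** *A closed connected subgroup of $G$ with an open orbit on $\mathcal F(\mathfrak g)$ has finitely many orbits there* [KS, Theorem 1.1]. This goes back to Kimelfeld, Matsuki and Bien, and is proved by reduction to real rank one.

**(S)** *The compact connected linear groups transitive on a sphere are $SO(n)$, $U(n)$, $SU(n)$, $Sp(n)$, $Sp(n)U(1)$, $Sp(n)Sp(1)$, and $G_2$, $Spin(7)$, $Spin(9)$ on $\mathbb R^7,\mathbb R^8,\mathbb R^{16}$* (Montgomery–Samelson and Borel; see [Be, 7.13]). Their isotropy groups show that only $SO(n)$, $G_2$ and $Spin(7)$ are transitive on orthonormal 2-frames.

**Lemma 1.** *Inflation preserves sphericity and nonsphericity. It adds a minimal parabolic subalgebra of $\mathfrak{sp}(n-1,\mathbb K)$ to the isotropy algebra of an open orbit.*

*Proof.* In a generic isotropic flag $F_1\subset F_2\subset\cdots$ of $\mathbb K^2\oplus\mathbb K^{2n}$, the plane $F_2$ is the graph of a map $\mathbb K^2\to\mathbb K^{2n}$ reversing the sign of the symplectic form. By Witt's theorem $Sp(n,\mathbb K)$ is transitive on such maps. The stabilizer $Sp(n-1,\mathbb K)$ acts as the symplectic group of $F_2^\perp/F_2$. So the generic flags modulo $Sp(n,\mathbb K)$ form $\mathbb P(\mathbb K^2)=\mathcal F(\mathfrak{sp}(1,\mathbb K))$, with the stated isotropy. ∎

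For semisimple $S$, let $P_S=M_SBN_S$ be the identity component of a minimal parabolic subgroup, with $B$ its split torus.

**Lemma 2.** *Let $(\mathfrak g,\mathfrak h)$ be spherical, let $\mathfrak s$ be a sum of bridges meeting a factor $\mathfrak g_1$, and let $\mathfrak s\oplus\mathfrak c$ be the projection of $\mathfrak h$ to $\mathfrak g_1$. Then $P_SC$ has an open orbit on $\mathcal F(\mathfrak g_1)$. For a pair of the shape (A), this condition is also sufficient.*

*Proof.* A generic element of $\mathfrak b$ defines a parabolic subgroup $Q$ in the product $G'$ of the other factors. By (F), $H$ has finitely many orbits on $\mathcal F(\mathfrak g_1)\times G'/Q$. The identity component of the stabilizer of $Q$ in $H$ acts on $\mathcal F(\mathfrak g_1)$ through $P_SC$. For sufficiency in (A), note that $H$ is transitive on $G'/Q=\mathcal F(\mathfrak s)$. ∎

### Legs and gauges

Until §5, let $\mathfrak s\subsetneq\mathfrak g$ be noncompact simple algebras, and let $\mathfrak z$ be the centralizer of $\mathfrak s$. Call $(\mathfrak g,\mathfrak s)$ a *leg* if $P_SZ$ has an open orbit on $\mathcal F(\mathfrak g)$.

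Let $\kappa$ be the Killing form, $\theta$ a Cartan involution preserving $\mathfrak s$, and $|x|^2=-\kappa(x,\theta x)$. Norms of linear maps are Hilbert–Schmidt norms. We use the following notation.

- $\mathfrak a=\mathfrak b\oplus\mathfrak a'$ is an orthogonal decomposition of a maximal split abelian subalgebra, and $\mathfrak m+\mathfrak a$ is its centralizer.
- $\Sigma\subset\mathfrak a^*$ is the root system of $\mathfrak g$, with root spaces $\mathfrak g_\gamma$.
- $\Phi\subset\mathfrak b^*$ is the root system of $\mathfrak s$, with rank $r$ and Weyl group $\mathcal W$. Upper indices denote $\mathfrak b$-weight spaces, and $\mathfrak l=\mathfrak g^0$.
- $\mathfrak q=(\mathfrak s+\mathfrak z)^\perp$, and $\Lambda=-\Lambda\ne\emptyset$ is its set of nonzero $\mathfrak b$-weights.

Any generic $X\in\mathfrak b$ defines positivity, hence $N_S$, $\Lambda^+$ and $\mathfrak q^+$. Put
$$Y=\mathfrak q^+\times\mathcal F(\mathfrak l).$$
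For symmetric pairs, versions of the next lemma appear in [KM, §3] and [HNOO].

**Lemma 3.** *A dense open subset of $\mathcal F(\mathfrak g)$ is $P_SZ$-isomorphic to $N_S\times Y$. Hence, for $C\subset Z$, the $P_SC$-orbits in it correspond to the $M_SBC$-orbits in $Y$, with the same codimension and isotropy.*

*Proof.* Put $\mathfrak u=\mathfrak n_S\oplus\mathfrak q^+$. The open Bruhat cell of $LU$ is $U\times\mathcal F(\mathfrak l)$. The map $N_S\times\mathfrak q^+\to U$, $(n,x)\mapsto n\exp x$, is $M_SBZ$-equivariant and a local diffeomorphism at the origin. It commutes with the contractions $\exp(-tX)$, so it is a diffeomorphism. ∎

A *gauge* is a nonzero real rational function on $Y$ that is $M_SZ$-invariant and is an eigenfunction of $B$. A gauge of weight zero is constant on an open orbit, hence constant. Therefore:

**(G)** *On a leg, gauges of equal weight are proportional.*

A leg is *full* if the weights of its gauges span $\mathfrak b^*$. One source of gauges is the following.

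**Lemma 4.** *Let $\alpha\in\Sigma$, and grade $\mathfrak g=\bigoplus\mathfrak g(i)$ by $\alpha^\vee$. Assume $\mathfrak g(1)\ne0$ and $\mathfrak g(i)=0$ for $i>2$. Then $(\operatorname{ad}x)^4\ne0$ for some $x\in\mathfrak g(1)$, unless $\mathfrak g=\mathfrak{sp}(n,\mathbb K)$ and $\alpha$ is long.*

*Proof.* If $\Sigma=BC_n$, we may assume $\alpha=2e_1$ or $e_1+e_2$. Any nonzero $x\in\mathfrak g_{e_1}$ works.

Otherwise we can write $\alpha=\gamma+\delta$ with roots of equal length, and find unit vectors $v\in\mathfrak g_\gamma$, $w\in\mathfrak g_\delta$ with $[\theta v,w]=0$. Indeed, unless $\alpha$ is a long root of $C_n$, we can arrange $\gamma-\delta\notin\Sigma$. For a long root of $C_n$, we have $\dim\mathfrak g_\delta>\dim\mathfrak g_{\delta-\gamma}$ unless $\mathfrak g=\mathfrak{sp}(n,\mathbb K)$.

For $x=v+w$, the bracket $[x,\theta x]$ is a nonzero multiple of $\alpha^\vee$. So $x$ lies in an $\mathfrak{sl}_2$-triple with neutral element $2\alpha^\vee$, which has eigenvalue $4$. ∎

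## 3. The legs

**Proposition 5.** *Every leg is either a full leg occurring in rows 1–18, or*
$$(\mathfrak{sp}(n+1,\mathbb K),\ \mathfrak{sp}(1,\mathbb K')),\qquad \mathbb K'\subset\mathbb K,\quad n\ge1.\tag{$*$}$$

### Step 1. The weights of $\mathfrak q$

Squaring and averaging over $M_S$ turns a multihomogeneous $Z$-invariant polynomial on $\bigoplus_{\lambda>0}\mathfrak q^\lambda$ into a gauge. Let $D\subset\mathbb Q^{\Lambda^+}$ be spanned by the multidegrees of these polynomials. By (G), the map $d\mapsto\sum d_\lambda\lambda$ is injective on $D$. Thus $\dim D\le r$, and equality implies fullness.

There are two obvious kinds of invariants.

- Call distinct $\lambda,\mu\in\Lambda^+$ *linked* if $\lambda$ and $-\mu$ are weights of one irreducible $\mathfrak s$-submodule of $\mathfrak q$. Then $\kappa(ux_\lambda,x_\mu)\not\equiv0$ for some $u$ in the enveloping algebra of $\mathfrak s$. A connected graph of links on $m$ vertices contributes at least $m-1$ to $\dim D$. It contributes $m$ if it contains a triangle.
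- If $\lambda=i\alpha$ with $\alpha\in\Phi$ and $i\in\mathbb N$, choose $0\ne f\in\mathfrak s^{-\alpha}$. By $\mathfrak{sl}_2$-theory, $Q(x)=\kappa((\operatorname{ad}f)^{2i}x,x)$ is a nondegenerate invariant quadratic form on $\mathfrak q^\lambda$.

Suppose $r\ge2$. Take $\lambda\in\Lambda$, and let $O=\pm\mathcal W\lambda$ have $m$ positive elements.

If $\mathcal W\lambda\ne-\mathcal W\lambda$, the links contain a complete bipartite graph on $O^+$. Hence $|\mathcal W\lambda|=m\le r+1$. The orbit spans and has sum zero, so it is a simplex, and $\mathcal W=S_{r+1}$.

If $\mathcal W\lambda=-\mathcal W\lambda$, the graph is complete. Since $m\ge r$, we get $m=r$. Thus $O=\{\pm e_1,\dots,\pm e_r\}$ for a basis $(e_i)$. So $\mathcal W$ is an irreducible reflection group of signed permutations, of type $B_r$ or $D_r$.

Each $O$ therefore contributes $r$, except possibly a square of non-roots when $r=2$, which contributes at least $1$. If $\Lambda\neq O$, then $\Lambda$ consists of two such squares with no link between them. Both are then minuscule orbits, but $\Phi$ has at most one. So $\Lambda=O$. Since weight strings have no gaps, we obtain, in standard coordinates:

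**(a)** $\Phi=A_r$ and $\Lambda=\{\pm e_1,\dots,\pm e_{r+1}\}$, where $\sum e_i=0$; or

**(b)** $\Phi\in\{B_r,C_r,BC_r,D_r\}$ and $\Lambda=\{\pm e_1,\dots,\pm e_r\}$.

Suppose $r=1$, with indivisible positive root $\alpha$. An even value $\lambda(\alpha^\vee)\ge4$ would give two forms $Q$. An odd value $\ge5$ would give a triangle. The value $3$ gives a link, and so excludes the value $2$. Hence:

**(c)** $\Lambda^+$ is $\{\frac\alpha2\}$, $\{\frac\alpha2,\frac{3\alpha}2\}$, $\{\alpha\}$ or $\{\frac\alpha2,\alpha\}$.

This also proves fullness, except when $\Phi=C_2$ in (b) or $\Lambda^+=\{\frac\alpha2\}$ in (c).

Two remarks will be used repeatedly. First, $\mathfrak a'\perp\mathfrak s$, so
$$[\mathfrak a',\mathfrak s^\alpha]\subset\mathfrak q^\alpha\qquad(\alpha\in\Phi).\tag1$$
Thus each $\alpha\in\Phi\setminus\Lambda$, extended by zero on $\mathfrak a'$, lies in $\Sigma$. It is the only root restricting to $\alpha$, and $\mathfrak g_\alpha=\mathfrak s^\alpha$. Second, $\mathfrak g$ is generated by its nonzero $\mathfrak b$-weight spaces. So every root of $\mathfrak l$ is a difference of two roots with the same nonzero restriction.

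### Step 2. Case (a)

Choose $X$ with $e_1,\dots,e_r>0$, and normalize $|e_1-e_2|^2=2$.

We claim $[\mathfrak q^{e_1},\mathfrak q^{e_2}]=0$. For $r>2$, $e_1+e_2$ is not a weight. For $r=2$, take $0\ne f\in\mathfrak s^{e_3-e_1}$. It maps $\mathfrak q^{e_1}$ bijectively to $\mathfrak q^{e_3}$. The form $\kappa([x_1,x_2],[f,x_1'])$ is symmetric in $x_1,x_1'\in\mathfrak q^{e_1}$, because these commute. If it were nonzero, it would give an invariant of bidegree $(2,1)$, and $\dim D=3$. This proves the claim.

The roots restricting to $e_i$ are $e_i+u$, where $u$ runs through a set $\Omega\subset(\mathfrak a')^*$ independent of $i$. By the claim, the sum of $e_1+u$ and $e_2+u'$ is never a root. By (1), their difference is a root only if $u=u'$. So they are orthogonal if $u\ne u'$, and meet at $60^\circ$ if $u=u'$.

The roots $e_i+u$ thus have the Gram matrix of the vectors $\varepsilon_i-\varepsilon_u$, for an orthonormal family $\varepsilon$. Hence $\Sigma=A_n$ with $n>r$. So $\mathfrak s=\mathfrak{sl}(r+1,\mathbb D)\subset\mathfrak{sl}(\mathbb D^{r+1}\oplus W)=\mathfrak g$.

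A point of $\mathfrak q^+$ consists of $x_1,\dots,x_r\in W^*$ and $y\in W$. Let $v$ span the line of the flag in $W$. The cross-ratio
$$\frac{|x_1(y)\,x_2(v)|^2}{|x_2(y)\,x_1(v)|^2}\tag2$$
is a gauge of weight zero. It is constant only if $\dim_{\mathbb D}W=1$. This is row 6.

### Step 3. Case (b)

Assume that all $e_i$ are positive and of length $1$. The system $\Phi\setminus\Lambda\subset\Sigma$ is $D_r$ or $C_r$. Its reflections show that the roots restricting to $\pm e_i$ are $\pm e_i+\Omega$, for one set $\Omega=-\Omega\subset(\mathfrak a')^*$.

If $u,u'\in\Omega$ and $(u,u')>0$, then $(e_1+u)-(e_2+u')$ is a root, so $u=u'$. For $u\ne0$, the roots $e_1+u$ and $e_2+u$ meet at $60^\circ$, so $|u|=1$. Thus $\Omega\setminus\{0\}=\{\pm e_{r+1},\dots,\pm e_n\}$. It follows that $\Sigma$ is $B_n$, $C_n$, $BC_n$ or $D_n$ in the standard coordinates $e_1,\dots,e_n$.

By the table of restricted roots, with four exceptions $\mathfrak g=\mathfrak{su}(V)$. Here $V$ is a $\mathbb D$-space with a symmetric, alternating, Hermitian or skew-Hermitian form, and its nonzero weights are the $\pm e_i$.

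The exceptions are $\mathfrak{sp}(2,2)$ viewed as $B_2$, $\mathfrak{sl}(4,\mathbb H)$ viewed as $D_3$, $E_{6(-14)}$ and $E_{7(-25)}$. In each of them $r=2$. Since $\mathfrak s$ and $\mathfrak g$ have equal multiplicities on $\Phi\setminus\Lambda$, the first two admit no proper $\mathfrak s$. In the other two, $\mathfrak s$ is $\mathfrak{so}(2,8)$ and $\mathfrak{so}(2,10)$ respectively.

For $\mathfrak g=\mathfrak{su}(V)$, let $V'$ be the sum of the weight spaces for $\pm e_1,\dots,\pm e_r$. By (1), $\mathfrak s\supset\mathfrak{su}(V')$. This algebra acts irreducibly on $V'$ with commutant $\mathbb D$. So the submodule $\bigoplus\mathfrak s^{\pm e_i}$ of $V'\otimes_{\mathbb D}V'^\perp$ equals $V'\otimes W_0$, with $W_0$ nondegenerate. Hence $\mathfrak s=\mathfrak{su}(V'\oplus W_0)$, and $\mathfrak q^{e_i}\cong W:=(V'\oplus W_0)^\perp$.

*Suppose $V$ is symplectic*, with form $\omega$. Let $v$ span the line of the flag in $W$. If $r\ge3$, the cross-ratio (2), with $y=x_3$ and $x_i(\cdot)=\omega(x_i,\cdot)$, contradicts (G). So $r=2$, which is row 9. The gauges $|\omega(x_1,x_2)|^2$ and $|\omega(x_1,v)/\omega(x_2,v)|^2$ show fullness.

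*In all other cases* each $\mathfrak q^{e_i}$ carries a polynomial gauge $\varphi_i$, of some degree $d>0$, so the leg is full. Take $|\langle x,x\rangle|^2$ on $W$. For $E_{6(-14)}$ take the squared norm on $\mathbb C^4$. For $E_{7(-25)}$ take the Gram determinant on $\mathbb R^8\otimes\mathbb R^2$. By (G),
$$|[x_1,x_2]|^{2d}=c\,\varphi_1(x_1)^2\varphi_2(x_2)^2.$$

Fix $x_1$ with $\varphi_1(x_1)\ne0$. Any $x_2$ commuting with $x_1$ then commutes with all of $\mathfrak q^{e_1}$. This forces $x_2=0$, because a nonzero $f\in\mathfrak s^{-e_1-e_2}$ maps $\mathfrak q^{e_2}$ bijectively to the dual $\mathfrak q^{-e_1}$ of $\mathfrak q^{e_1}$. Therefore
$$\dim\mathfrak q^{e_2}\le\dim\mathfrak g_{e_1+e_2}.$$
This excludes the two exceptional algebras, since $8>6$ and $16>8$. It also gives $\dim_{\mathbb D}W=1$. These are rows 1–5.

### Step 4. Case (c) with $\alpha\notin\Lambda$

Here $\alpha/2$ is a weight, so $\Phi=A_1$. By (1), $\mathfrak s$ is generated by $\mathfrak g_{\pm\alpha}$.

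If $3\alpha/2\in\Lambda$, then $\Sigma$ has a Cartan integer $3$, so it is $G_2$. This is impossible, since then $\dim_{\mathbb K}P_SZ=5<6=\dim_{\mathbb K}\mathcal F(\mathfrak g)$.

Otherwise $\alpha$ is long, so $\mathfrak s$ is the highest-root subalgebra. Outside $(*)$, Lemma 4 gives the gauge $\|(\operatorname{ad}x)^4\|^2$, so the leg is full. If $\Sigma$ has type $A$, $C$ or $BC$, the pair is $(*)$ or occurs in rows 3, 4, 6, 7, 10–18.

In every other type, exactly one simple root $\gamma$ is not orthogonal to $\alpha$, and it is long. So $\mathfrak q^+$ is $L$-irreducible with lowest weight space $\mathfrak g_\gamma$. Moreover, long root spaces are $\mathbb K$-lines, where $\mathbb K=\mathbb C$ if $\mathfrak g$ is complex and $\mathbb K=\mathbb R$ otherwise.

Let $\pi:\mathfrak q^+\to\mathfrak g_\gamma\cong\mathbb K$ be the projection. Fix $0\neq f\in\mathfrak g_{-\alpha}$ and put $x'=(\operatorname{ad}x)^3f\in\mathfrak q^+$. Then
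$$(x,lP_L)\mapsto|\pi(l^{-1}x')/\pi(l^{-1}x)|^2$$
is a gauge. By (G), its square is proportional to $\|(\operatorname{ad}x)^4\|^2$, so it is independent of $l$. A $\mathbb K$-analytic function of constant modulus is constant. Irreducibility now gives $x'\in\mathbb Kx$. Hence $(\operatorname{ad}x)^4f=[x,x']=0$, contradicting Lemma 4.

### Step 5. Case (c) with $\alpha\in\Lambda$

The space $\mathfrak s^\alpha$ is not $\mathfrak l$-stable, because $0\ne[[\mathfrak s^{-\alpha},\mathfrak q^\alpha],\mathfrak s^\alpha]\subset\mathfrak q^\alpha$. So some irreducible $\mathfrak l$-summand $E$ of $\mathfrak g^\alpha=\mathfrak s^\alpha\oplus\mathfrak q^\alpha$ is orthogonal to neither term. Let $\gamma=\alpha+u$ be its lowest weight, with $u\in(\mathfrak a')^*$. Let $\pi$ be the orthogonal projection to its lowest weight space. Then
$$\psi(x,lP_L)=\frac{|\pi l^{-1}x|^2}{\|\pi l^{-1}|_{\mathfrak s^\alpha}\|^2},\qquad x\in\mathfrak q^\alpha,$$
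is a gauge.

By (G), $\psi^2$ is proportional to the $M_S$-average $\varphi$ of $Q^2$. So $\psi$ is independent of $l$, and is an invariant semidefinite quadratic form. If $k$ lies in its kernel, then $\varphi(x+tk)$ is constant in $t$ for every $x$. Hence so is $Q(x+tk)$, and $k=0$. Thus $\psi$ is definite, which implies $\dim\mathfrak q^\alpha\le\dim\mathfrak g_\gamma$.

For $a\in\mathfrak a'$, the quadratic form of the symmetric operator $\operatorname{ad}a$ on $\mathfrak g^\alpha$ vanishes on $\mathfrak s^\alpha$, by (1). Its positive index is therefore at most $\dim\mathfrak q^\alpha$:
$$\sum_{u'(a)>0}\dim\mathfrak g_{\alpha+u'}\ \le\ \dim\mathfrak q^\alpha\ \le\ \dim\mathfrak g_\gamma.\tag3$$

Let $\tilde{\mathfrak g}\supsetneq\mathfrak s$ be generated by $\mathfrak g^{\pm\alpha}$. If $\alpha/2\notin\Lambda$, it equals $\mathfrak g$. Otherwise $\mathfrak g^\alpha$ is the top degree, hence $\mathfrak l$-irreducible, so $\tilde{\mathfrak g}$ is again simple.

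*Suppose $u=0$.* Then $E\subset\mathfrak g_\alpha$. A nonzero $x\in E$ lies in an $\mathfrak{sl}_2$-triple with $\alpha^\vee$, so $\mathfrak g^\alpha=[\mathfrak l,x]=E$. Thus $\tilde{\mathfrak g}$ has rank one.

Write $\mathfrak g^\alpha=\mathbb D^{n-1}$ and $\mathfrak g^{2\alpha}=\operatorname{Im}\mathbb D\subset\mathfrak s$, allowing $\mathbb D=\mathbb O$ with $n=2$. The operators $\operatorname{ad}z\circ\theta$, for $z\in\mathfrak g^{2\alpha}$, are the multiplications by imaginary scalars. So $\mathfrak s^\alpha$ is a proper nonzero $\mathbb D$-subspace. Hence $\mathbb D\ne\mathbb O$, and $\mathfrak s=\mathfrak{su}(1,p;\mathbb D)\subset\mathfrak{su}(1,n;\mathbb D)$ is standard.

*Suppose $u\neq0$.* By (3), every $u'$ with $\alpha+u'\in\Sigma$ is proportional to $u$, so $\tilde{\mathfrak g}$ has rank two. Also by (3),
$$\dim\mathfrak s^\alpha=\dim\mathfrak g^\alpha-\dim\mathfrak g_\gamma,$$
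and this determines $\mathfrak s$.

- If $\Phi=A_1$, then $\alpha^\vee$ defines a three-term grading of $\tilde{\mathfrak g}$ and is conjugate to $-\alpha^\vee$. So $\tilde{\mathfrak g}$ has type $B_2$, and $\alpha$ is a short root. For $\tilde{\mathfrak g}=\mathfrak{so}(2,n)$, $\mathfrak{so}(5,\mathbb C)$, $\mathfrak{sp}(2,2)$, we get $\mathfrak s=\mathfrak{so}(1,n)$, $\mathfrak{so}(1,5)$, $\mathfrak{so}(1,8)$.
- If $\Phi=BC_1$, then $2\alpha$ is a long root of $\Sigma$ of odd multiplicity, and $\dim\mathfrak s^\alpha$ is even. The latter excludes $\mathfrak{sl}(3,\mathbb R)$ and split $G_2$. For $\tilde{\mathfrak g}=\mathfrak{su}(2,n)$, $\mathfrak{sp}(2,n)$, $\mathfrak{so}(2,n)$, $\mathfrak{so}^*(10)$, $E_{6(-14)}$, we get $\mathfrak s=\mathfrak{su}(1,n)$, $\mathfrak{sp}(1,n)$, $\mathfrak{su}(1,\frac n2)$, $\mathfrak{su}(1,5)$, $\mathfrak{su}(1,8)$.

The last two entries of each list are impossible: the complex algebras $D_3,B_4,A_5,A_8$ do not embed in $B_2,C_4,D_5,E_6$ respectively. In the other entries, the defining module of $\tilde{\mathfrak g}$ has $\mathfrak b$-weights $0,\pm\alpha$. By dimension it is the defining module of $\mathfrak s$ plus a trivial module, so the embedding is standard.

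If $\alpha/2\notin\Lambda$, we have obtained pairs in rows 2–4, 7 and 8.

Finally let $\alpha/2\in\Lambda$. Then $\Phi=A_1$, and we have just seen that $\alpha\in\Sigma$. Using $\psi$, give $\mathfrak g^\alpha$ and its dual $\mathfrak g^{-\alpha}$ Euclidean norms invariant under $M_SZ$. The function $\|(\operatorname{ad}y)^4\|^2$ on $\mathfrak g^{\alpha/2}$ has the weight of $\varphi$ but depends on different variables. By (G) it vanishes. By Lemma 4, $\mathfrak g$ is symplectic and $\mathfrak s\subsetneq\tilde{\mathfrak g}=\mathfrak{sp}(1,\mathbb K)$. This is $(*)$, and Proposition 5 is proved. ∎

## 4. The subalgebra $\mathfrak c$

Call an algebraic reductive $\mathfrak c\subset\mathfrak z$ *admissible* if $P_SC$ has an open orbit on $\mathcal F(\mathfrak g)$.

In rows 9–16 and in $(*)$, the algebra $\mathfrak z$ has exactly one noncompact simple ideal $\mathfrak z'$, and $\mathcal F(\mathfrak l)=\mathcal F(\mathfrak z')$. In the other rows it has none.

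**Lemma 6.** *An admissible $\mathfrak c$ contains $\mathfrak z'$.*

*Proof.* Let $\delta$ be the highest root of $\mathfrak z'$, and let $\mathcal X$ be the manifold of $Z'$-conjugates of $\mathfrak g_\delta$. There is $x\in\mathfrak q^+$ with $(\operatorname{ad}x)^2\mathfrak g_{-\beta}=\mathfrak g_\delta$. In types $C$ and $BC$, take a root vector for $(\beta+\delta)/2$. In row 10, take the matrix $E_{0,n}+E_{1,n+1}$, with indices $0,\dots,n+1$.

Thus $Lx\times\mathcal F(\mathfrak l)\subset Y$ maps equivariantly onto $\mathcal X\times\mathcal X$, where $M_SB$ acts trivially. By (F) and Lemma 3, $C$ has an open orbit on $\mathcal X\times\mathcal X$. It therefore has one on the dense open subset $Z'/L'$, where $L'$ is the centralizer of $\delta^\vee$.

Let $T$ be a $C$-equivariant projection of $\mathfrak z'$ onto the image of $\mathfrak c$ in $\mathfrak z'$. Consider the block $\mathfrak g_\delta\to\mathfrak g_\delta$ of $g^{-1}Tg$, for $g\in Z'$. Since $L'$ acts conformally on $\mathfrak g_\delta$, the squared norm of this block is a $C$-invariant function on $Z'/L'$. So it is constant.

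Bounded finite-dimensional matrix coefficients of a noncompact simple group are constant. Hence the block itself is constant. The subspace $\mathfrak g_\delta\otimes\mathfrak g_{-\delta}$ generates the module $\mathfrak z'\otimes\mathfrak z'$, so $T$ is $Z'$-invariant. The image of $\mathfrak c$ is therefore a nonzero ideal, and equals $\mathfrak z'$. As $\mathfrak z/\mathfrak z'$ contains no noncompact simple algebra, $\mathfrak c\supset\mathfrak z'$. ∎

**Proposition 7.** *In rows 0–18, the admissible $\mathfrak c$ and the isotropy algebras are as stated.*

*Proof.* Row 0 is the Bruhat decomposition. For the other rows we apply Lemma 3, assuming $\mathfrak c\supset\mathfrak z'$.

*Rows 1–5.* Write $V=V_0\oplus\mathbb Dw$, and let $V_a$ be the anisotropic kernel of $V_0$. The centralizer of $\mathfrak b$ in the isometry group $U(V_0)$ is $(\mathbb D^\times)^r\times U(V_a)$. The first factor has a free open orbit on $\mathfrak q^+=\mathbb D^r$, and acts trivially on $\mathcal F(\mathfrak l)$.

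The space $V_a\oplus\mathbb Dw$ has Witt index at most one. By Witt's theorem, $U(V_a)$ is transitive on its isotropic lines $\mathbb D(v+w)$, if there are any. So there is an open orbit with isotropy $U(V_*)$, where $V_*=V_a$ or $V_a\cap v^\perp$.

Thus every $\mathfrak c$ is admissible, except in row 3, where $\mathfrak u(V_0)$ acts as $\mathfrak s+\mathfrak z$. There $\mathfrak c=0$ is admissible exactly when $\det$ is nontrivial on $U(V_*)$, that is, when $j=\dim V_*>0$.

*Row 6.* Here $Y=\mathbb D^n$. The diagonal matrices have an open orbit, with isotropy algebra the scalars $\mathfrak{sl}(1,\mathbb D)$. The condition is $\mathfrak c+\mathfrak{sl}(1,\mathbb D)=\mathfrak z=\mathbb D$.

*Row 7.* Here $Y=\mathbb D^k$, and $M_SB$ acts by scalars. So $M_SC$ must be transitive on the unit sphere. Since $k\ge2$, (S) shows that this holds exactly when $C$ is transitive.

*Row 8.* Here $Y=\mathbb C^{n-1}\times\mathbb P^1(\mathbb R)$ and $M_S=\{(t,g)\in U(1)\times U(n-1):t^2\det g=1\}$. The scalar $t$ rotates $\mathbb P^1(\mathbb R)$, and $SU(n-1)$ is transitive on the unit sphere. So every $\mathfrak c$ is admissible.

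*Row 9.* The pairs with $\omega(x_1,x_2)\neq0$ form open orbits in $\mathfrak q^+$. Up to components, their isotropy is $\mathbb K^\times\times Sp(n-1,\mathbb K)$, with $\mathbb K^\times\subset Sp(1,\mathbb K)$. By Lemma 1 this group has an open orbit on $\mathcal F(\mathfrak z)$, with the stated isotropy.

*Rows 17 and 18.* Here $Y=\mathbb R^8\oplus\mathbb R^8$, respectively $\mathbb R^8$, and all of $A$ is needed to scale the summands. The group $M=Spin(8)$, respectively $Spin(7)$, lies in $S$. It is transitive on $S^7\times S^7$, respectively $S^7$, with isotropy $G_2$.

In rows 10–16, $C$ is transitive on $\mathcal F(\mathfrak l)$. So we need an open orbit of $(MA\cap SC)N_L$ on $\mathfrak q^+$.

*Row 10.* A point of $\mathfrak q^+$ is a row $y$ and a column $x$ of length $n$. If $y_1x_n\ne0$, its $N_L$-orbit contains exactly one point supported on $y_1,y_n,x_n$. The diagonal matrices $(t_0,\dots,t_{n+1})$ have an open orbit on these triples, with isotropy $t_0=t_1=t_n=t_{n+1}$. This isotropy algebra projects onto the centre $\mathbb K$ of $\mathfrak z$ if $n\ge3$, and to zero if $n=2$. That gives the stated condition on $\mathfrak f$.

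*Rows 11–16.* Here $\beta=2e_1$. Let $x\in\mathfrak q^+$ have nonzero component $v\in\mathfrak g_{e_1-e_2}$. For $\mu\perp e_1,e_2$, the map $\operatorname{ad}v:\mathfrak g_{e_2+\mu}\to\mathfrak g_{e_1+\mu}$ is bijective. It is also injective on $\mathfrak g_{2e_2}$. So the $N_L$-orbit of $x$ contains exactly one point
$$v+w,\qquad w\in\mathfrak g_{e_1+e_2},\quad w\perp[v,\mathfrak g_{2e_2}].$$
Its stabilizer in $N_L$ comes from the roots orthogonal to $e_1,e_2$. The group $A\subset SC$ scales $v$ and $w$ independently. It remains to consider $M\cap SC$ acting on pairs of unit vectors $(v,w)$.

In row 12, $w$ lies on a line, and $Sp(1)^2$ is transitive on unit vectors $v\in\mathbb H$.

In rows 11, 13, 14, 15, 16, the roots $\pm e_1\pm e_2$ generate $\mathfrak{so}(2,d+2)$, with $d=2,4,n,6,8$ respectively. The pairs are then the orthonormal 2-frames in $\mathbb R^d$, and $M$ acts through $SO(d)$. This settles rows 14–16. In row 13, $M\cap Z'$ acts through $Sp(1)$ and the frames form a 5-manifold, so all of $\mathfrak{su}(2)$ is needed. In row 11, $M\cap Z'$ already rotates $\mathbb R^2$, unless $p=q=1$.

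In each row, the stabilizer just exhibited gives the column $\mathfrak t$. ∎

## 5. Proof of the Theorem

Let $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_k$ with $k\ge2$, and let $(\mathfrak g,\mathfrak h)$ be spherical and strictly indecomposable. By Lemma 1 we may assume that it is not an inflation.

Suppose $\mathfrak g_i$ meets exactly one bridge $\mathfrak s$, and let $\mathfrak z_i$ be the centralizer of $\mathfrak s$ in $\mathfrak g_i$. By Lemma 2, either $\mathfrak g_i=\mathfrak s$ or $(\mathfrak g_i,\mathfrak s)$ is a leg. If it were $(*)$, Lemma 6 would give a simple ideal of $\mathfrak h$ projecting onto $\mathfrak{sp}(n,\mathbb K)$. That ideal is not a bridge, so the pair would be an inflation. Hence *such a factor either equals $\mathfrak s$ or is a full leg from rows 1–18*.

### One bridge

Let $\mathfrak s$ be the only bridge. Let $\mu_i:\mathfrak g_i\to\mathfrak s$ be the transpose of the embedding with respect to the Killing forms, and put
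$$\mathcal M_i=\{\mu_i(\xi):\xi\in\mathfrak z_i^\perp\text{ nilpotent}\}.$$
This set is stable under $S$ and under scalars, and it contains the nilpotent elements of $\mathfrak s$.

**Lemma 8.** (i) *If $(\mathfrak g_i,\mathfrak s)$ is full, then $\mathcal M_i$ contains every regular $h\in\mathfrak b$.*

(ii) *If $X_i\in\mathcal M_i$ and $\sum X_i=0$, then every partial sum $X=\sum_{i\in I}X_i$ satisfies $\kappa(X,X)=0$.*

Part (ii) adapts the standard fact that finiteness of orbits makes the zero fibre of the moment map isotropic (see [AG, §2]).

*Proof.* (i) Extend gauges $N_S$-invariantly by Lemma 3. A product $\varphi$ of real powers of their absolute values has weight $\kappa(h,\cdot)$. At a generic point $\mathfrak p$, the covector $\xi=d\log\varphi$ lies in $\mathfrak p^\perp$, so it is nilpotent. It annihilates $\mathfrak z_i$ and agrees with $\kappa(h,\cdot)$ on $\mathfrak p_S$. Thus $\mu_i(\xi)\in h+\mathfrak n_S=N_Sh$.

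(ii) Write $X_i=\mu_i(\xi_i)$ and $\xi=\sum\xi_i$. Choose $\mathfrak p\in\mathcal F(\mathfrak g)$ with $\xi\perp\mathfrak p$. Apply $\exp(tX)$ in the factors $i\in I$ only, obtaining $\xi(t)\perp\mathfrak p(t)$.

Since $\exp(tX)$ fixes $X$, we still have $\sum\mu_i(\xi_i(t))=0$. Hence $\xi(t)\perp\mathfrak h$. But $\xi(t)$ takes the value $\kappa(X,X)$ on the velocity of $\mathfrak p(t)$. If this value is nonzero, the curve is nowhere tangent to an $H$-orbit. It then meets each orbit in a countable set, contradicting (F). ∎

Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak s$ with $h\in\mathfrak b$ regular. The element $e+f$ is conjugate to $h$, and $\kappa(h,h)>0$. Lemma 8 excludes:

- two full factors, by the tuple $(h,-h,0,\dots)$;
- a full factor when $k\ge3$, by $(-e-f,e,f,0,\dots)$;
- $k\ge4$, by $(e,f,-e,-f,0,\dots)$.

If $k=2$, one factor therefore equals $\mathfrak s$, and Proposition 7 gives (A).

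Otherwise the pair is $(\mathfrak s^3,\operatorname{diag}\mathfrak s)$. By the Bruhat decomposition it is spherical exactly when $M_SB$ has an open orbit on $\mathfrak n_S$. The norms of the root components are semi-invariants, so the positive roots must be linearly independent. Thus $\Phi=A_1$ and $\mathfrak s=\mathfrak{so}(1,n)$. Conversely, $\mathbb R_{>0}\times SO(n-1)$ has an open orbit on $\mathbb R^{n-1}$, with isotropy $SO(n-2)$. This is (B), a case due to Kobayashi (see [KM]).

### Several bridges

Suppose $\mathfrak g_i$ meets distinct bridges $\mathfrak s$ and $\mathfrak s'$. Lemma 6, applied to the leg $(\mathfrak g_i,\mathfrak s)$, gives $\mathfrak s'=\mathfrak z'$. By Lemmas 2 and 3, $M_SBP_Z$ has an open orbit on $\mathfrak q^+\times\mathcal F(\mathfrak z)$. So $MA$ has one on $\mathfrak q^+$, and the $\mathfrak a$-weights of $\mathfrak q^+$ are linearly independent.

Among rows 9–16 and $(*)$, this leaves only $\Sigma=C_2$ with $\mathfrak q^+=\mathfrak g_{e_1-e_2}\oplus\mathfrak g_{e_1+e_2}$. The nonzero invariant $|[\theta v,w]|^2/(|v|^2|w|^2)$ must be constant. Hence $\dim\mathfrak g_{e_1+e_2}\le\dim\mathfrak g_{2e_2}$. So $\mathfrak g_i=\mathfrak{sp}(2,\mathbb K)$, and $\mathfrak h$ projects onto $\mathfrak s\oplus\mathfrak s'=\mathfrak{sp}(1,\mathbb K)^2$.

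Suppose there are $b\ge2$ bridges, $a$ factors meeting two bridges, and $\ell$ factors meeting one. By connectedness, all bridges are $\mathfrak{sl}(2,\mathbb K)$ for the same $\mathbb K$, and $a\ge b-1$. Also $2a+\ell\ge2b$.

Count dimensions in units of $\dim_{\mathbb R}\mathbb K$. A factor of the first kind has a flag manifold of dimension $4$, on which $\mathfrak h$ acts only through bridges. For a factor of the second kind, generic $Z_i$-orbits have codimension at least $1$. By Lemma 3 the codimension exceeds $1$ for a full leg. An open $H$-orbit therefore requires
$$3b\ \ge\ 4a+\ell\ \ge\ 2(b-1)+2b.$$
So $b=2$ and all inequalities are equalities. Then $a=1$, $\ell=2$, and both end factors equal their bridges. This is (C).

### Sufficiency

The pairs (A) are spherical by Lemma 2 and Proposition 7, and (B) was treated above. For (C), Lemma 3 reduces the claim to the action of $(\mathbb K^\times)^2$ on $\mathbb K^2$ with weights $e_1\pm e_2$. This has an open orbit with finite isotropy. Lemma 1 completes the proof. ∎

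## 6. Comparison with [II]

Labels refer to the version of [II] dated 6 September 2018. Its diagrams S1–S8, SS9, SS10, SS12–SS20, R31–R36, R39, R40, R44–R49 and R52 correspond to (A). BM53 is (B). BM54 and BM55 come from (C) and (B) by inflation. The remaining diagrams come from (A) by inflation.

Apart from boundary values of parameters, such as $n=1$ in row 9, there are two differences.

1. **Missing pairs.** Row 14 with its inflations, and row 10 with $\mathbb D=\mathbb H$, do not appear in [II].

2. **Nonspherical pairs.** Several diagrams in [II] let a bridge $\mathfrak{sl}(2,\mathbb R)$ meet a factor $\mathfrak{sp}(n+1,\mathbb C)$. This is possible only for inflations of $(\mathfrak{sl}(2,\mathbb C)\oplus\mathfrak{sl}(2,\mathbb R),\mathfrak{sl}(2,\mathbb R))$. For example, SS23 and SS24 include $\mathfrak g=\mathfrak{sp}(2,\mathbb C)^2$ with $\mathfrak h\cong\mathfrak{sp}(1,\mathbb C)^2\oplus\mathfrak{sp}(1,\mathbb R)$. There $\dim\mathfrak h=15<16=\dim\mathcal F(\mathfrak g)$.

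Finally, applying the Theorem and Lemma 1 to complexifications identifies the absolutely spherical pairs. They are the following and their inflations:

- rows 0, 1, 2, 9, 11, 12, and rows 6 and 10 with $\mathbb D\ne\mathbb H$;
- row 3 with $\mathfrak f=\mathfrak u(1)$, and row 4 with $p=q=1$ and $\mathfrak f=\mathfrak{sp}(1)$;
- row 7 with $p=1$ and $\mathfrak e\supset\mathfrak{su}(k;\mathbb D)$;
- (B) with $n\le3$, and (C).
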